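\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ol}{\overline}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Diss}{\mathcal D}
\newcommand{\Work}{\mathcal W}
\newcommand{\Red}{\mathfrak E}
\newcommand{\Adm}{\mathfrak A_D}
\newcommand{\Leb}{\mathcal L^n}
\newcommand{\Hau}{\mathcal H^{n-1}}
\newcommand{\one}{\mathds 1}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\compact}{\subset\!\subset}
\allowdisplaybreaks

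\begin{document}
\begin{center}
\Large Complete damage in linear elasticity\\ -- \\
A direct proof of global existence
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An elastic body loses all stiffness where it is completely damaged, so the equations that
govern it degenerate. Heinemann and Kraus proposed a rate-dependent model in which fragments
are discarded when they lose contact with the Dirichlet boundary. Their main theorem asserts
global existence of weak solutions with any fineness $\eta>0$.

We give a short, self-contained proof. A staggered time discretization is applied to the
degenerate energy itself. Three test functions in one discrete inequality then yield the energy
inequality, the strain bound and the variational inequality. No theory of incomplete damage,
no $\Gamma$-convergence and no exhaustion by Lipschitz domains is needed. In dimension
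$n\le2$ we obtain the whole theorem. For $n\ge3$ we obtain every assertion but one: the jumps
of the damage variable are shown to be absolutely summable in $L^{n/(n-1)}$ rather than in
$L^2$. The original argument does not establish the $L^2$ bound either.
\end{abstract}

\noindent\textit{Key words:} complete damage, linear elasticity, weak solution, time
discretization, Korn's inequality.

\section{Motivation}

In the gradient theory of Fr\'emond and Nedjar \cite{FN96}, the state of a deteriorating solid is
recorded by a function $z$ with values in $[0,1]$, and the stiffness decreases with $z$. Damage
is called complete if no stiffness remains at $z=0$. The energy then gives no control of the
displacement on the damaged set, and parts of the body may come loose.

Rate-independent complete damage is treated in \cite{MR06,BMR09,Mie11}, a viscoelastic model in
\cite{RR14}, and a reversible model in \cite{BFS17}. Strong solutions before degeneration are
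constructed in \cite{AS20}. For irreversible, rate-dependent damage with quasi-static forces, the
global existence theorem is due to Heinemann and Kraus \cite[Theorem~3.10]{HK}. They extended it
to phase separation by the same method \cite{HKb}, and we know of no other proof.

Their proof adds a residual stiffness $\varepsilon>0$ and solves the resulting problem by
adapting the existence theory of \cite{HK11}, which has two approximation layers of its own.
The limit $\varepsilon\to0$ uses a Lagrange multiplier for $z\ge0$ and strong convergence of
$\nabla z$. The displacement is recovered on Lipschitz domains that exhaust the surviving
material. The energy after the loss of a fragment is controlled through a $\Gamma$-limit and
special recovery sequences.

Our starting point is that \emph{a displacement which is allowed at one time is still allowed,
by restriction, at all later times}, once its boundary values are shifted. We may therefore
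discretize the degenerate problem directly, with displacements that live only on $\{z>0\}$ and
almost minimize the energy. Almost minimizers exist without coercivity. The same observation
bounds the energy when a fragment is removed, and so replaces the $\Gamma$-limit. There is only
one limit passage, and the nonlinear terms are handled by lower semicontinuity. Mazur's lemma
and a connectedness argument give the displacement.

Several tools are borrowed. One-step alternate minimization for unilateral gradient flows is
analyzed by Negri \cite{Neg19}. Difference quotients that make the discrete chain rule exact
are used by Roub\'\i\v cek and Panagiotopoulos \cite{RP17,Rou19}. Test functions of the form
$(z-\delta)^+$ go back to Mielke and Roub\'\i\v cek \cite{MR06}, and reduced energies are central
in \cite{BMR09,Mie11}. From \cite{HK} we keep the idea of bounding the strain by a constant test
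function, the alternative in Lemma~\ref{lem:block}, and the continuation by restarts and Zorn's
lemma. No result of these papers is used. One clause of the original theorem remains unproved for
$n\ge3$; Remark~\ref{rem:scope} describes it.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:model} recalls the model and
states the result. The proof is in Section~\ref{sec:proof}. The appendices contain a truncation
lemma and an example.

\section{Notation}\label{sec:notation}

Throughout, $\Omega\subset\R^n$ is a bounded Lipschitz domain, $D\subseteq\partial\Omega$ is
measurable with $\Hau(D)>0$, $p>n$, $T>0$ and $\Omega_T=\Omega\times(0,T)$. Subsets of
$\ol\Omega$ and $\ol{\Omega_T}$ carry the relative topology. The components of an open set
$H\subseteq\ol\Omega$ are open and path-connected.

\medskip
\begin{tabular}{p{5em}p{29em}}
$U\compact H$ & $\ol U\subseteq H$\\
$\|\cdot\|$ & the norm of $L^2(\Omega)$\\
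$\epsilon(u)$ & $\frac12(\nabla u+\nabla u^{\mathrm T})$\\
$\Z$ & $\{z\in W^{1,p}(\Omega)\,|\,0\le z\le1\}$, regarded as a subset of $C(\ol\Omega)$\\
$\G(z)$ & $\frac1p\int_\Omega|\nabla z|^p\dx$\\
$H^1_D$ & the fields in $H^1(\Omega;\R^n)$ with zero trace on $D$\\
$V(H)$ & the fields $\xi\in H^1_{\mathrm{loc}}(H;\R^n)$ that vanish on $D\cap H$; that is,
$\varphi\xi\in H^1_D$ for all $\varphi\in C^\infty(\ol\Omega)$ with support in $H$
\end{tabular}

\medskip\noindent
By restriction,
\begin{equation}\label{eq:restrict}
H^1_D\subseteq V(H)\subseteq V(H')\qquad\text{for open sets }H'\subseteq H.
\end{equation}
Since $p>n$, the sets $\{z\in\Z\,|\,\G(z)\le c\}$ are convex and compact in $C(\ol\Omega)$.

A set $F\subseteq\ol{\Omega_T}$ is \emph{shrinking} if it is open and its slices $F(t)$ decrease
with $t$. We write $u\in L^2_tH^1_{x,\mathrm{loc}}(F)$ if $u\in L^2(0,t;H^1(O;\R^n))$ for all
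$t\in(0,T]$ and all open $O\subseteq\Omega$ with $O\compact F(t)$.

For $z:[0,T]\to L^2(\Omega)$, let $z^\pm(t)$ be the one-sided limits, with $z^-(0):=z^+(0)$ and
$z^+(T):=z(T)$, and let $J_z$ be the set where they differ. Membership in
$SBV^2(0,T;L^2(\Omega))$ consists of two statements. First, for some
$\dot z=\partial_t^{\mathrm a}z\in L^2(\Omega_T)$ and all $t$,
\begin{equation}\label{eq:sbv}
z^+(t)=z^+(0)+\int_0^t\dot z\ds+\sum_{s\in J_z\cap(0,t]}\big(z^+(s)-z^-(s)\big)
\quad\text{in }L^2(\Omega).
\end{equation}
Second, with $q=2$,
\begin{equation}\label{eq:var}
\sum_{s\in J_z}\|z^+(s)-z^-(s)\|_{L^q(\Omega)}<\infty .
\end{equation}

\section{Modeling and main results}\label{sec:model}

\subsection{Classical formulation}

Let $\alpha\ge0$, $\beta>0$, and let $\CC$ be a symmetric positive definite operator on
$\R^{n\times n}_{\mathrm{sym}}$. The elastic energy density is
\[
W(e,z)=g(z)w(e),\qquad w(e)=\tfrac12\CC e:e,
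\]
where $g\in C^1([0,1])$, $g(0)=0$ and $g'\ge\kappa>0$. The model of \cite{HK} is
\begin{align*}
0&=\operatorname{div}\big(g(z)\CC\epsilon(u)\big),\\
0&\in-\operatorname{div}(|\nabla z|^{p-2}\nabla z)+g'(z)w(\epsilon(u))-\alpha+\beta\partial_tz
+\partial I_{(-\infty,0]}(\partial_tz),
\end{align*}
with $z(0)=z^0$, $u=b$ on $D$, and natural boundary conditions otherwise. Here $\partial I$ is the
subdifferential of the indicator function. The system is imposed only on the part of $\{z>0\}$
that is still attached to $D$.

\begin{definition}[Admissible sets]
For open $H\subseteq\ol\Omega$, let $\Adm(H)$ be the union of the components $P$ of $H$ with
$\Hau(P\cap D)>0$. We call $H$ \emph{admissible} if $\Adm(H)=H$. On subsets of
$\ol{\Omega_T}$, the operation $\Adm$ acts slice by slice.
\end{definition}

Clearly $H'\subseteq H$ implies $\Adm(H')\subseteq\Adm(H)$.

\subsection{Weak formulation}

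The free energy and the reduced energy are
\[
\E(e,z):=\G(z)+\int_{\{z>0\}}g(z)w(e)\dx,\qquad
\Red(t,z):=\inf_{\xi\in V(\{z>0\})}\E\big(\epsilon(b(t)+\xi),z\big).
\]
Along a trajectory $(e,z)$ we use the stress $\sigma:=g(z)\CC e$, which is zero on $\{z=0\}$,
and the quantities
\begin{gather*}
\E(t):=\E(e(t),z(t)),\qquad
\E^-(s):=\lim_{\theta\uparrow s}\operatorname*{ess\,inf}_{t\in(\theta,s)}\E(t),\\
\Diss(r,t):=\int_r^t\!\!\int_\Omega\big(\alpha|\dot z|+\beta|\dot z|^2\big)\dx\ds,\qquad
\Work(r,t):=\int_r^t\!\!\int_\Omega\sigma:\epsilon(\partial_tb)\dx\ds .
\end{gather*}
The following notion is that of \cite[Definitions~3.5 and~3.8]{HK}.

\begin{definition}[Weak solution with fineness $\eta$]\label{def:weak}
Such a solution consists of functions $e,u,z$ and a shrinking set $F$ with these properties.
\begin{enumerate}
\item[(i)] \textit{Regularity.} We have
$z\in L^\infty(0,T;W^{1,p}(\Omega))\cap SBV^2(0,T;L^2(\Omega))$,
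$e\in L^2(F;\R^{n\times n}_{\mathrm{sym}})$, $u\in L^2_tH^1_{x,\mathrm{loc}}(\Adm(F))$, and
$e=\epsilon(u)$ in $\Adm(F)$.
\item[(ii)] \textit{Fineness.} Put $A(t):=\Adm(\{z^-(t)>0\})$ and
$z^\star(t):=z(t)\one_{A(t)}$. Let $N$ be the union of the intervals $[c,c+\eta)$, where $c$ runs
through the cluster points from the right of $J_{z^\star}$. Then $F(t)\supseteq A(t)$ for all $t$,
$F(t)=A(t)$ for $t\notin N$, and $\Leb(F(t)\setminus A(t))<\eta$ for $t\in N$.
\item[(iii)] \textit{Equilibrium.} For a.e.\ $t$ we have $u(t)-b(t)\in V(\Adm(F(t)))$ and
\begin{equation}\label{eq:force}
\int_{F(t)}\sigma(t):\epsilon(\xi)\dx=0\qquad\text{for all }\xi\in H^1_D.
\end{equation}
\item[(iv)] \textit{Variational inequality.} We have $z^+(0)=z^0$, $z\ge0$ and $\dot z\le0$.
For a.e.\ $t$ and all $\zeta\in W^{1,p}(\Omega)$ with $\zeta\le0$,
\begin{equation}\label{eq:VI}
\int_{F(t)}\big(|\nabla z|^{p-2}\nabla z\cdot\nabla\zeta+g'(z)w(e)\zeta\big)\dx
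\ge\int_\Omega(\alpha-\beta\dot z)\zeta\dx .
\end{equation}
\item[(v)] \textit{Jump condition.} For all $t\in[0,T]$, $z^+(t)=z^-(t)\one_{F(t)}$.
\item[(vi)] \textit{Energy inequality.} There are numbers
$0\le\mathfrak e_s^+\le\Red(s,z^+(s))$, $s\in J_z\cup\{0\}$, with
$\mathfrak e^+_s\le\E^-(s)$ for $s\in J_z$, such that for a.e.\ $t$
\[
\E(t)+\Diss(0,t)+\sum_{s\in J_z\cap(0,t]}\big(\E^-(s)-\mathfrak e_s^+\big)
\le\mathfrak e_0^++\Work(0,t).
\]
\end{enumerate}
\end{definition}

\begin{remark}
The condition on $u-b$ in (iii) gives the Dirichlet condition of \cite{HK}, because traces are
local and $F(t)\setminus\Adm(F(t))$ meets $D$ in an $\Hau$-null set. In \cite{HK} the dissipation
is integrated over $F$ only, which does not make (vi) stronger. Finally, we read $z^+(T)$ as
$z(T)$. The convention $z^+(T)=z^-(T)$ of \cite{HK} would forbid an exclusion at exactly the
final time, although the construction in \cite[Lemma~4.20]{HK} allows one, as ours does.
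\end{remark}

\subsection{Main result}

\begin{theorem}[Global existence]\label{thm:main}
Let $b\in W^{1,1}(0,T;H^1(\Omega;\R^n))$, let $z^0\in\Z$ with $\{z^0>0\}$ admissible, and let
$\eta>0$. Then there exist $e,u,z,F$ with the properties {\rm(i)--(vi)} of
Definition~\ref{def:weak}, where \eqref{eq:var} holds with $q=2$ if $n\le2$ and with
$q=n/(n-1)$ if $n\ge3$.
\end{theorem}

\begin{remark}[Comparison with {\cite[Theorem~3.10]{HK}}]\label{rem:scope}
Our hypothesis on $b$ is weaker than the condition $b\in W^{1,1}(0,T;W^{1,\infty})$ assumed there.
Our conclusion differs in one point: for $n\ge3$ we do not prove \eqref{eq:var} with $q=2$. The
decomposition \eqref{eq:sbv}, with $\dot z\in L^2(\Omega_T)$ and convergence in $L^2(\Omega)$,
holds in every dimension.

The point matters only if infinitely many fragments are removed. In \cite[Lemma~4.20]{HK},
$SBV^2$-regularity is inferred from the energy estimate without a discussion of the jumps.
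Appendix~\ref{app:example} shows that the bounds given by this estimate do not imply
\eqref{eq:var} with $q=2$ when $n\ge3$. We do not know whether that clause is true. It can be
achieved in every dimension if the equality $F(t)=A(t)$ for $t\notin N$ is waived; see
Remark~\ref{rem:finite}.
\end{remark}

\section{Proof of the main result}\label{sec:proof}

\subsection{Preliminaries}

Expanding the square shows that, if $z\in\Z$, $\E(e,z)<\infty$ and $a\in L^2$,
\begin{equation}\label{eq:quad}
\E(e+a,z)\le\E(e,z)+\int_\Omega g(z)\CC e:a\dx+C\|a\|^2 .
\end{equation}

On a bounded Lipschitz domain $O$, Korn's second inequality \cite{Nit81} states that
$\|\xi\|_{H^1(O)}\le C(\|\epsilon(\xi)\|_{L^2(O)}+\|\xi\|_{L^2(O)})$. By the usual argument with
Rellich's theorem, the last term may be replaced by any continuous seminorm on $H^1(O;\R^n)$ that
is a norm on the infinitesimal rigid motions. A nonzero rigid motion vanishes at most on an affine
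subspace of codimension two. We may therefore use the $L^2$-norm on a nonempty open subset of $O$,
or the $L^2$-norm of the trace on a set of positive $\Hau$-measure.

\begin{lemma}[Korn's inequality on the attached part]\label{lem:korn}
Let $H\subseteq\ol\Omega$ be open and $K\subseteq\Adm(H)$ compact. Then there are an admissible
set $U$ with $K\subseteq U\compact H$ and a constant $C$ such that
\begin{equation}\label{eq:korn}
\|\xi\|_{H^1(U\cap\Omega)}\le C\|\epsilon(\xi)\|_{L^2(U\cap\Omega)}
\end{equation}
for all $\xi\in H^1_D$. The same holds for $\xi\in V(H')$ whenever $U\compact H'$.
\end{lemma}

\begin{proof}
Call an open set $U\compact H$ \emph{good} if it is admissible and satisfies \eqref{eq:korn} on
$H^1_D$ for some $C$. Finite unions of good sets are good. Call a connected open set $Q\compact H$
a \emph{patch} if $Q\cap\Omega$ is a Lipschitz domain. Every point of $H$ lies in a patch: take a
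small ball, or a small cylinder below the graph of $\partial\Omega$.

By the two forms of Korn's inequality above, a patch $Q$ with $\Hau(Q\cap D)>0$ is good, and
$U\cup Q$ is good whenever a patch $Q$ meets a good set $U$. The second fact shows that the union
of all good sets is open and closed in $H$. By the first, this union meets every component of
$\Adm(H)$, since a component is a countable union of patches. So the good sets cover $\Adm(H)$,
and finitely many of them cover $K$. For the last assertion, multiply $\xi$ by a cut-off function
that equals $1$ on $U$ and is supported in $H'$.
\end{proof}

\begin{corollary}\label{cor:shrink}
If $F$ is shrinking, so is $\Adm(F)$.
\end{corollary}

\begin{proof}
A point of $\Adm(F(t))$ has an admissible neighborhood $U\compact F(t)$. For $\theta$ near $t$
we have $U\subseteq F(\theta)$, and hence $U\subseteq\Adm(F(\theta))$.
\end{proof}

\subsection{The degenerate problem}

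We first solve the problem without removing any fragments.

\begin{proposition}\label{prop:local}
Let $r\in[0,T)$ and $y\in\Z$. There are measurable functions $e,u,z$ on $\ol\Omega\times[r,T]$ with
the following properties, where $F:=\{z>0\}$ and $M$ does not depend on $r$ or $y$.
\begin{enumerate}
\item[\rm(a)] $z\in C(\ol\Omega\times[r,T])\cap H^1(r,T;L^2(\Omega))$, $z(t)\in\Z$ for all $t$,
$z(r)=y$ and $\dot z\le0$.
\item[\rm(b)] For a.e.\ $t$, \eqref{eq:force} and \eqref{eq:VI} hold and $\|\sigma(t)\|\le M$.
\item[\rm(c)] For a.e.\ $t$, $u(t)-b(t)\in V(\Adm(F(t)))$ and $\epsilon(u(t))=e(t)$ in
$\Adm(F(t))$.
\item[\rm(d)] For a.e.\ $t$, $\E(t)+\Diss(r,t)\le\Red(r,y)+\Work(r,t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: The scheme.} The difference quotient
$\gamma(\rho,\rho'):=\int_0^1g'(\rho+\theta(\rho'-\rho))\,\mathrm d\theta$ is continuous on
$[0,1]^2$ and satisfies
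\[
\gamma\ge\kappa,\qquad\gamma(\rho,\rho)=g'(\rho),\qquad
\gamma(\rho,\rho')(\rho'-\rho)=g(\rho')-g(\rho).
\]
Divide $[r,T]$ by points $t_k=r+k\tau$ with $\tau\le1$, and put $z_0=y$. Given $z_{k-1}$, choose
$\xi_k\in V(\{z_{k-1}>0\})$ such that $e_k:=\epsilon(b(t_{k-1})+\xi_k)$ satisfies
\begin{equation}\label{eq:almost}
\E(e_k,z_{k-1})\le\Red(t_{k-1},z_{k-1})+\tau^2 .
\end{equation}
Extend $\xi_k$ and $e_k$ by zero. Comparison with $\xi=0$ gives
\begin{equation}\label{eq:elastic}
\int_\Omega g(z_{k-1})w(e_k)\dx\le1+g(1)\max_{t\in[0,T]}\int_\Omega w(\epsilon(b(t)))\dx .
\end{equation}
In particular $z_{k-1}w(e_k)\in L^1(\Omega)$. Next, let $z_k$ minimize
\[
\G(v)+\int_\Omega\Big(w(e_k)\int_0^{v}\gamma(z_{k-1},\rho)\,\mathrm d\rho-\alpha v
+\frac\beta{2\tau}|v-z_{k-1}|^2\Big)\dx
\]
among all $v\in\Z$ with $v\le z_{k-1}$. On this set the integral is bounded and, by dominated
convergence, continuous under uniform convergence. So a minimizer exists, because the sublevel
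sets of $\G$ are compact.

Put $\gamma_k:=\gamma(z_{k-1},z_k)$, $\dot z_k:=(z_k-z_{k-1})/\tau$ and
$\sigma_k:=g(z_k)\CC e_k$. By \eqref{eq:elastic}, $\|\sigma_k\|\le M$ with $M$ depending only on
$g$, $\CC$ and $b$. Compare $z_k$ with $z_k+\lambda(v-z_k)$, use the convexity of $\G$, and let
$\lambda\downarrow0$. Dominated convergence applies since $|v-z_k|\le z_{k-1}$, and we obtain
\begin{equation}\label{eq:key}
\G(z_k)+\int_\Omega\gamma_kw(e_k)(z_k-v)\dx
\le\G(v)+\int_\Omega(\alpha-\beta\dot z_k)(z_k-v)\dx
\end{equation}
for all $v\in\Z$ with $v\le z_{k-1}$.

For $t\in(t_{k-1},t_k]$, let $z_\tau,\dot z_\tau,\gamma_\tau,\sigma_\tau,\xi_\tau$ take the values
with index $k$, and put $e_\tau:=e_k\one_{\{z_k>0\}}$ and $b_\tau:=b(t_{k-1})$.

\medskip
\textit{Step 2: Estimates.} The choice $v=z_{k-1}$ in \eqref{eq:key}, followed by
\eqref{eq:almost}, gives
\[
\E(e_k,z_k)+\tau\int_\Omega\big(\alpha|\dot z_k|+\beta|\dot z_k|^2\big)\dx
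\le\E(e_k,z_{k-1})\le\Red(t_{k-1},z_{k-1})+\tau^2 .
\]
By \eqref{eq:restrict}, $\xi_k$ is a competitor for $\Red(t_k,z_k)$. With
$\Delta_k:=\epsilon(b(t_k)-b(t_{k-1}))$, inequality \eqref{eq:quad} yields
\[
\Red(t_k,z_k)\le\E(e_k,z_k)+\int_\Omega\sigma_k:\Delta_k\dx+C\|\Delta_k\|^2 .
\]
Since $\partial_tb\in L^1(0,T;H^1)$, we have
$\max_k\int_{t_{k-1}}^{t_k}\|\epsilon(\partial_tb)\|\dt\to0$, and so $\sum_k\|\Delta_k\|^2\to0$ as
$\tau\to0$. Summing the two inequalities, we find, uniformly in $t\in(r,T]$,
\begin{multline}\label{eq:discrete}
\E(e_\tau(t),z_\tau(t))+\int_r^t\!\!\int_\Omega\big(\alpha|\dot z_\tau|+\beta|\dot z_\tau|^2\big)\dx\ds\\
\le\Red(r,y)+\int_r^t\!\!\int_\Omega\sigma_\tau:\epsilon(\partial_tb)\dx\ds+o(1).
\end{multline}
The right side is bounded, so $\sup_t\G(z_\tau(t))$ and the $L^2$-norm of $\dot z_\tau$ are bounded.

Now take $v=(z_k-\lambda)^+$ in \eqref{eq:key}. Then $\G(v)\le\G(z_k)$, and
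$(z_k-v)/\lambda\uparrow\one_{\{z_k>0\}}$ as $\lambda\downarrow0$. Therefore
\[
\kappa\int_{\{z_k>0\}}w(e_k)\dx\le\int_\Omega(\alpha-\beta\dot z_k)\dx ,
\]
and $e_\tau$ is bounded in $L^2(\Omega\times(r,T))$.

\medskip
\textit{Step 3: Compactness.} The piecewise affine interpolants of $(z_k)$ are equicontinuous in
time with values in $L^2(\Omega)$. They stay in one sublevel set of $\G$. This set is compact in
$C(\ol\Omega)$, so on it the $L^2$-metric and the uniform metric are uniformly equivalent. By the
Arzel\`a--Ascoli theorem, along a subsequence,
\begin{gather*}
z_\tau\to z\ \text{ and }\ \gamma_\tau\to g'(z)\ \text{ uniformly},\qquad
\max_k\|z_k-z_{k-1}\|_\infty\to0,\\
\dot z_\tau\rightharpoonup\dot z\ \text{ and }\ e_\tau\rightharpoonup e\
\text{ in }L^2(\Omega\times(r,T)),
\end{gather*}
where $z$ satisfies (a) and $\G(z(t))$ is bounded. Hence $\sigma_\tau=g(z_\tau)\CC e_\tau$ tends to
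$\sigma$ weakly-$*$ in $L^\infty(r,T;L^2)$, and $\|\sigma(t)\|\le M$. If bounded weights
$f_\tau\ge0$ converge uniformly to $f$, then $\sqrt{f_\tau}\,e_\tau\rightharpoonup\sqrt f\,e$. Thus,
for every interval $I\subseteq(r,T)$,
\begin{equation}\label{eq:lsc}
\int_I\!\int_\Omega fw(e)\dx\dt\le\liminf_{\tau\to0}\int_I\!\int_\Omega f_\tau w(e_\tau)\dx\dt .
\end{equation}

\medskip
\textit{Step 4: Proof of {\rm(b)} and {\rm(d)}.} It suffices to prove each relation integrated over
an arbitrary interval $I$. The exceptional times can then be chosen independently of the test
function, by separability.

For (d), integrate \eqref{eq:discrete} over $I$. The right side converges by dominated
convergence. On the left, use \eqref{eq:lsc} with $f_\tau=g(z_\tau)$ for the elastic term, and lower
semicontinuity with Fatou's lemma for the others.

For \eqref{eq:force}, let $\xi\in H^1_D$. The competitors $\xi_k\pm\tau\xi$ in \eqref{eq:almost},
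together with \eqref{eq:quad}, give
\[
\Big|\int_\Omega g(z_{k-1})\CC e_k:\epsilon(\xi)\dx\Big|\le\tau\big(1+C\|\epsilon(\xi)\|^2\big).
\]
By \eqref{eq:elastic}, $\|g(z_{k-1})\CC e_k-\sigma_k\|^2\le C\|z_k-z_{k-1}\|_\infty$. So
$\int_\Omega\sigma_\tau:\epsilon(\xi)\dx\to0$ uniformly in time, and \eqref{eq:force} follows.

For \eqref{eq:VI}, fix $\zeta\in W^{1,p}(\Omega)$ with $\zeta\le0$ and $\lambda>0$. Test
\eqref{eq:key} at time $t$ with
\[
v_\tau:=(z(t)+\lambda\zeta-\delta_\tau)^+,\qquad
\delta_\tau:=\sup_{\ol\Omega\times(r,T]}|z_\tau-z| .
\]
Since $0\le v_\tau\le z_\tau$, this is allowed, and $e_k$ may be replaced by $e_\tau$ in
\eqref{eq:key}. Moreover $\G(v_\tau)\le\G(z+\lambda\zeta)$, and
$z_\tau-v_\tau\to\min\{z,\lambda|\zeta|\}$ uniformly. Integrate over $I$, let $\tau\to0$ using
\eqref{eq:lsc} and the lower semicontinuity of $\G$, and divide by $\lambda$. As
$\alpha-\beta\dot z\ge0$, we get
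\[
\int_I\!\int_\Omega g'(z)w(e)\min\Big\{\frac z\lambda,|\zeta|\Big\}\dx\dt
\le\int_I\Big(\frac{\G(z+\lambda\zeta)-\G(z)}\lambda
+\int_\Omega(\alpha-\beta\dot z)|\zeta|\dx\Big)\dt .
\]
As $\lambda\downarrow0$, the minimum increases to $|\zeta|\one_F$ and the difference quotient
decreases to $\int_\Omega|\nabla z|^{p-2}\nabla z\cdot\nabla\zeta\dx$. Since $\nabla z=0$ a.e.\
outside $F$, this proves \eqref{eq:VI}.

\medskip
\textit{Step 5: Proof of {\rm(c)}.} The fields $a_\tau:=e_\tau-\epsilon(b_\tau)$ equal
$\epsilon(\xi_\tau)$ on $\{z_\tau>0\}$ and converge weakly to $a:=e-\epsilon(b)$. By Mazur's lemma,
some finite convex combination $a^m$ of the $a_\tau$ with $\tau<1/m$ lies within $2^{-m}$ of $a$ in
$L^2(\Omega\times(r,T))$. Let $\xi^m$ be the same combination of the $\xi_\tau$. Define $\xi$ as the
pointwise limit of $\xi^m$ where this exists, and as $0$ elsewhere. Put $u:=b+\xi$.

For a.e.\ $t$ we have $\sum_m\|a^m(t)-a(t)\|<\infty$. Fix such a $t$ and a compact set
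$K\subseteq\Adm(F(t))$, and take $U\compact F(t)$ from Lemma~\ref{lem:korn}. By uniform
convergence, $U\compact\{z_\tau(t)>0\}$ for small $\tau$. So for large $m$ we have
$\epsilon(\xi^m(t))=a^m(t)$ on $U$, and \eqref{eq:korn} gives
\[
\|\xi^{m+1}(t)-\xi^m(t)\|_{H^1(U\cap\Omega)}\le C\|a^{m+1}(t)-a^m(t)\| .
\]
The right side is summable, so $\xi^m(t)\to\xi(t)$ a.e.\ in $U$ and in $H^1(U\cap\Omega)$. Hence
$\epsilon(u(t))=e(t)$ on $U$. Also $\varphi\xi(t)=\lim_m\varphi\xi^m(t)\in H^1_D$ for every
cut-off function $\varphi$ supported in $K$. As $K$ was arbitrary, (c) follows.
\end{proof}

\subsection{Existence of weak solutions}

We follow the solution of Proposition~\ref{prop:local} for a short time, remove the detached
fragments, and start again. The first lemma fixes the length of one run.

\begin{lemma}[Short runs]\label{lem:block}
In Proposition~\ref{prop:local}, let $\{y>0\}$ be admissible and put $A:=\Adm(F)$. There is
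$r'\in(r,T]$ with $r'\le r+\eta$ such that $\Leb(F(t)\setminus A(t))<\eta$ on $[r,r')$ and one of
the following holds: $F(t)=A(t)$ on $[r,r')$, or $r$ is a cluster point from the right of the jump
set of $z\one_A$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:shrink}, $A$ is shrinking on $[r,T]$. So $A(t)$ increases to $A(r)=F(r)$ as
$t\downarrow r$, which gives the bound on the measure for $r'$ close to $r$.

If $r$ is not a cluster point, decrease $r'$ so that $z\one_A$ has no jump in $(r,r')$. Suppose
that $x\in F(t)\setminus A(t)$ for some $t<r'$. Then $\{\theta\,|\,x\in A(\theta)\}=[r,s)$ with
$r<s\le t$. Let $P$ be the component of $x$ in $F(s)$. It lies in $A(\theta)$ for $\theta<s$ and
is disjoint from $A(\theta)$ for $\theta\ge s$. So on the open set $P$ the function $z\one_A$ jumps
from $z(s)>0$ to $0$ at time $s$, a contradiction.
\end{proof}

We call the restriction of such a triple $(e,u,z)$ to $[r,r')$ a \emph{block}. The second lemma
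shows that a restart creates no energy.

\begin{lemma}[Restart]\label{lem:restart}
Let $s\in(0,T]$, and let $z:[0,s)\to\Z$ be nonincreasing with $\G(z(t))$ bounded. Suppose that
$(e,u,z)$ satisfies {\rm(b)} and {\rm(c)} of Proposition~\ref{prop:local} on $(0,s)$. Then
$z^-(s)$, $y:=z^-(s)\one_{\Adm(\{z^-(s)>0\})}$ and $j:=z^-(s)-y$ belong to $\Z$, and
\[
\E^-(s)-\Red(s,y)\ge\G(j).
\]
\end{lemma}

\begin{proof}
By monotonicity and compactness, $z(t)\to z^-(s)\in\Z$ uniformly as $t\uparrow s$.
Lemma~\ref{lem:trunc} gives $y,j\in\Z$ and
\[
\G(y)+\G(j)=\G(z^-(s))\le\liminf_{t\uparrow s}\G(z(t)).
\]
For $t<s$ we have $y\le z(t)$ and $\{y>0\}\subseteq\Adm(\{z(t)>0\})$. By (c) and
\eqref{eq:restrict}, $u(t)-b(t)$ is therefore a competitor for $\Red(s,y)$ for a.e.\ $t$. With
$\Delta:=\epsilon(b(s)-b(t))$, inequality \eqref{eq:quad} yields
\[
\Red(s,y)-\G(y)\le\int_\Omega g(z(t))\,w(e(t)+\Delta)\dx
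\le\E(t)-\G(z(t))+M\|\Delta\|+C\|\Delta\|^2 .
\]
Take the essential lower limit as $t\uparrow s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a family of blocks whose intervals partition some $[0,s)$. It is countable. Let $(e,u,z)$
be the glued triple, $\dot z$ the blockwise derivative, and $R$ the set of positive left endpoints.
Call the family a \emph{concatenation} if $z$ is nonincreasing and the following hold.
\begin{enumerate}
\item[(C1)] For $r\in R$ we have $z^-(r)\in\Z$, $z(r)=z^-(r)\one_{\Adm(\{z^-(r)>0\})}$ and
\[
d_r:=\E^-(r)-\Red(r,z(r))\ge\G(j_r),\qquad\text{where }j_r:=z^-(r)-z(r).
\]
\item[(C2)] For all $t<s$, $z(t)=z^0+\int_0^t\dot z\,\mathrm d\theta-\sum_{r\in R,\,r\le t}j_r$
a.e.\ in $\Omega$.
\item[(C3)] For a.e.\ $t<s$,
$\E(t)+\Diss(0,t)+\sum_{r\in R,\,r\le t}d_r\le\Red(0,z^0)+\Work(0,t)$.
\end{enumerate}
A single block starting from $z^0$ at time $0$ is a concatenation. The union of a chain of
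concatenations, ordered by inclusion, is again one, because the conditions concern only times
before $s$. By Zorn's lemma there is a maximal concatenation, defined on some $[0,s)$.

\medskip
\textit{The maximal concatenation reaches $T$.} Since $\|\sigma(t)\|\le M$, the right side of (C3)
is bounded. So $\G(z(t))$ is bounded for a.e.\ $t<s$, and for all $t<s$ by right continuity and
lower semicontinuity. Take $y$ from Lemma~\ref{lem:restart} and put $z(s):=y$. Then (C1) holds for
$r=s$. Letting $t\uparrow s$ in (C2) and (C3), and including $s$ in $R$, we obtain
\begin{gather}
z(s)=z^0+\int_0^s\dot z\,\mathrm d\theta-\sum_{r\in R}j_r,\label{eq:end1}\\
\Red(s,y)+\Diss(0,s)+\sum_{r\in R}d_r\le\Red(0,z^0)+\Work(0,s).\label{eq:end2}
\end{gather}
If $s<T$, append a block that starts from $y$ at time $s$; this is possible since $\{y>0\}$ is
admissible. Then \eqref{eq:end1} gives (C2) on the new block. Adding
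Proposition~\ref{prop:local}(d) to \eqref{eq:end2} gives (C3). This contradicts maximality, so
$s=T$.

\medskip
\textit{Properties {\rm(ii)--(vi)}.} Put $F(t):=\{z(t)>0\}$ for $t\in[0,T]$. The map $t\mapsto z(t)$
is nonincreasing and right continuous in $C(\ol\Omega)$, so $F$ is shrinking. It is continuous
outside $R$, so $J_z=\{r\in R\,|\,j_r\neq0\}$. Together with (C1) this gives (v) and
$\Adm(\{z^-(t)>0\})=\Adm(F(t))$ for all $t$. Hence (ii) follows from Lemma~\ref{lem:block} on each
block, and from (C1) at $t=T$. Properties (iii) and (iv) hold block by block. Property (vi), with
$\mathfrak e_r^+:=\Red(r,z(r))$, follows from (C3) and $d_r\ge0$.

\medskip
\textit{Property {\rm(i)}.} We have seen that $z$ is bounded in $W^{1,p}(\Omega)$, and
\eqref{eq:end2} gives $\dot z\in L^2(\Omega_T)$ and $\sum_r\G(j_r)<\infty$. The sets
$P_r:=\{j_r>0\}$ are pairwise disjoint, because $z$ vanishes on $P_r$ from time $r$ on. Since
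$0\le j_r\le1$, the series in (C2) converges in $L^2(\Omega)$, which proves \eqref{eq:sbv}. By
Young's inequality,
\[
\sum_{r\in R}\|j_r\|_{W^{1,1}(\Omega)}\le\sum_{r\in R}\big(2\Leb(P_r)+\G(j_r)\big)<\infty .
\]
The Sobolev embedding of $W^{1,1}(\Omega)$ now gives \eqref{eq:var} with the stated $q$.

Testing \eqref{eq:VI} with $\zeta=-1$ gives
$\kappa\int_{F(t)}w(e)\dx\le\int_\Omega(\alpha-\beta\dot z)\dx$, so $e\in L^2(F)$. Finally, let
$O\subseteq\Omega$ be open with $O\compact\Adm(F(t))$, and apply Lemma~\ref{lem:korn} with $K=\ol O$
and $H=\Adm(F(t))$. By Proposition~\ref{prop:local}(c), for a.e.\ $\theta<t$,
\[
\|u(\theta)-b(\theta)\|_{H^1(O)}\le C\|e(\theta)-\epsilon(b(\theta))\|_{L^2(F(\theta))},
\]
with $C$ independent of $\theta$. As $u$ is measurable, $u\in L^2(0,t;H^1(O;\R^n))$.
\end{proof}

\begin{remark}[Finitely many restarts]\label{rem:finite}
Suppose that each run is instead continued up to
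$r':=\sup\{t\le T\,|\,\Leb(F(r)\setminus A(t))<\eta\}$. This measure is nondecreasing and right
continuous in $t$, because $A$ is shrinking, and it vanishes at $t=r$. So $r'>r$, and if $r'<T$ the
next run starts with a body whose volume is smaller by at least $\eta$. Thus $T$ is reached after
at most $\Leb(\Omega)/\eta$ restarts, without Zorn's lemma. In every dimension, the resulting
solution lies in $SBV^2(0,T;L^2(\Omega))$ and has properties (i) and (iii)--(vi). In place of (ii)
it satisfies $F(t)\supseteq A(t)$ and $\Leb(F(t)\setminus A(t))<\eta$ for all $t$.
\end{remark}

\appendix
\section{Truncation to components}

\begin{lemma}\label{lem:trunc}
Let $z\in\Z$ and let $A$ be a union of components of $\{z>0\}$. Then $z\one_A\in\Z$ and
$\nabla(z\one_A)=\one_A\nabla z$.
\end{lemma}

\begin{proof}
Let $\delta>0$. Near each point, $(z-\delta)^+\one_A$ coincides either with $(z-\delta)^+$ or with
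$0$. So it lies in $W^{1,p}(\Omega)$ and has gradient $\one_{A\cap\{z>\delta\}}\nabla z$. Let
$\delta\downarrow0$.
\end{proof}

\section{Energy bounds and variation in $L^2$}\label{app:example}

Let $n\ge3$. Choose disjoint cubes in $\Omega$ with sides $\ell_k\le1$, $k\in\mathbb N$. Divide the
$k$-th cube into $m_k^n$ equal cubes and inscribe a ball in each. The radii $\rho$ of these balls
satisfy $\sum\rho^{1+n/2}=m_k^{n/2-1}(\ell_k/2)^{1+n/2}$, which is at least $1$ if $m_k$ is large.
In this way we get disjoint balls $B_{\rho_i}(x_i)\subseteq\Omega$ with
$\sum_i\rho_i^{1+n/2}=\infty$. Put
\[
j_i(x):=(\rho_i-|x-x_i|)^+,\qquad z(t):=\sum_{i:\,t_i>t}j_i,
\]
where $0<t_1<t_2<\dots<T$. Then $z$ is nonincreasing and bounded in $W^{1,\infty}(\Omega)$, it
satisfies \eqref{eq:sbv} with $\dot z=0$, and each jump removes one component of $\{z>0\}$. The
energy lost in all the jumps is $\sum_i\G(j_i)\le\Leb(\Omega)/p$. Nevertheless
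$\sum_i\|j_i\|=c_n\sum_i\rho_i^{1+n/2}=\infty$.

This function is not a solution of the model, so it does not disprove \cite[Theorem~3.10]{HK}. It
shows that for $n\ge3$ the bound \eqref{eq:var} with $q=2$ needs more than the energy estimate.

\end{document}
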